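\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Jmin}{J_{\min}}
\newcommand{\Jmax}{J_{\max}}

\begin{document}

\title{The characteristic function for Jacobi matrices:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
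\maketitle

\begin{abstract}
\noindent We reconsider the theorem of \v{S}tampach and
\v{S}\v{t}ov\'\i\v{c}ek according to which a Jacobi matrix obeying a
certain convergence condition determines a unique closed operator, whose
spectrum is described by the zeros of a characteristic function. The
theorem is false as stated, since uniqueness can fail even for real
matrices. We give a short proof of a corrected version. The spectral
conclusions hold, with no additional hypothesis, for the closed operator
selected by the form domain of the diagonal. Uniqueness holds if and only
if an explicit series diverges. The original statement is thereby proved
in every case in which it is true.
\end{abstract}

\vskip\baselineskip\noindent\emph{Keywords}: infinite Jacobi matrix,
characteristic function, minimal and maximal operator, Fredholm alternative

\section{Introduction}

This paper is concerned with complex symmetric Jacobi matrices $\cJ$, with
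diagonal $\lambda$ and off-diagonal $w$, for which the sequence
$w_n^2/((\lambda_n-z_0)(\lambda_{n+1}-z_0))$ is absolutely summable for
some $z_0$. \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek \cite{SS} attached to
such a matrix an analytic function $F_{\cJ}$. Their main result,
\cite[Theorem~14]{SS}, makes three assertions, provided $F_{\cJ}$ is not
identically zero. The minimal and the maximal operator of $\cJ$ coincide.
Away from the accumulation points of $\lambda$, the spectrum consists of
eigenvalues and equals the suitably extended zero set of $F_{\cJ}$. Under
a connectedness assumption, these eigenvalues are simple and isolated.

The theorem cannot be proved in this form, because it is false. The matrix
with $\lambda_n=(n!)^2$ and $w_n=2(n!)^2$ satisfies all its hypotheses,
and yet every complex number is an eigenvalue of the maximal operator
(Example~\ref{ex:counter}). We prove Theorem~\ref{thm:main} instead. It
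shows that the second and the third assertion always hold for a
distinguished closed operator $J$ lying between the minimal and the
maximal one, and it gives a necessary and sufficient condition for the
first assertion. The condition is met unless the diagonal grows very fast
(Corollary~\ref{cor:diag}), and in particular in all examples of \cite{SS}.

The argument in \cite{SS}, like its doubly infinite version in \cite{S},
builds eigenvectors and the Green function from the tails of the series
defining $F_{\cJ}$, estimates them entry by entry, and appeals to
Beckermann's theory of complex Jacobi matrices \cite{Beckermann}. None of
these steps is needed here. We write $\cJ-z=SMS$, with $S$ diagonal and
$M-I$ compact. The Fredholm alternative then leaves a single scalar
recurrence to be examined, and this takes a few lines. Poles of $F_{\cJ}$
are handled together with the regular points. Apart from the Fredholm
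alternative, the proof of Theorem~\ref{thm:main} uses only the maximum
principle and the identity theorem.

Several ingredients have precedents. The factorization is the familiar
Birman--Schwinger symmetrization. In \cite[Section~3]{SS2}, which takes
the theorem of \cite{SS} as its starting point, it is applied to real
matrices with $\lambda_n>0$ and $\sum\lambda_n^{-2}<\infty$ in order to
express $F_{\cJ}$ through a regularized determinant. Our
Lemma~\ref{lem:M} could also be deduced from the theory of such
determinants \cite[Chapter~9]{Simon}, but we prove it directly. Selecting
an operator by a form domain is the idea behind the Friedrichs and
pseudo-Friedrichs extensions \cite[Chapter~VI]{Kato}; see \cite{StSw} for
positive Jacobi matrices. Finally, a divergence criterion for essential
self-adjointness of the same kind as ours was found by Yafaev
\cite{Yafaev}, for real matrices with regularly behaving entries such that
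$|\lambda_n|/\sqrt{w_{n-1}w_n}$ has a finite limit greater than $2$.

\section{The characteristic function}

\subsection{Definition and basic properties}

Let $\lambda=\{\lambda_n\}_{n=1}^\infty\subset\C$,
$w=\{w_n\}_{n=1}^\infty\subset\C\setminus\{0\}$ and
\[
\cJ=\begin{pmatrix}
\lambda_1 & w_1\\
w_1 & \lambda_2 & w_2\\
 & w_2 & \lambda_3 & w_3\\
 & & \ddots & \ddots & \ddots
\end{pmatrix}\!.
\]
We keep the notation of \cite{SS}. Thus $J_n$ is the upper left
$n\times n$ block of $\cJ$, $\der(\lambda)$ is the closed set of finite
limits of subsequences of $\lambda$, and
$\C_0^\lambda=\C\setminus\overline{\{\lambda_n;\,n\in\N\}}$. For
$z\notin\der(\lambda)$, the finite number of indices $n$ with
$\lambda_n=z$ is denoted by $r(z)$. Put
\[
c_n(u)=\frac{w_n^2}{(\lambda_n-u)(\lambda_{n+1}-u)}\,,
\qquad u\in\C_0^\lambda .
\]
Our standing assumption is that
\begin{equation}\label{eq:conv}
\sum_{n=1}^\infty|c_n(z_0)|<\infty
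\quad\text{for some fixed }z_0\in\C_0^\lambda .
\end{equation}

\begin{definition}
The characteristic function of $\cJ$ is
\begin{equation}\label{eq:F}
F_{\cJ}(u)=\sum_{A}\,\prod_{k\in A}\bigl(-c_k(u)\bigr),
\qquad u\in\C_0^\lambda ,
\end{equation}
where $A$ runs over the finite subsets of $\N$, including the empty one,
which contain no two consecutive integers. Its extended zero set is
\[
\fZ(\cJ)=\Bigl\{z\in\C\setminus\der(\lambda);\
\lim_{u\to z}(u-z)^{r(z)}F_{\cJ}(u)=0\Bigr\}.
\]
\end{definition}

The series (\ref{eq:F}) is, term by term, the function
$\mathfrak{F}(\{\gamma_n^2/(\lambda_n-u)\}_{n=1}^\infty)$ of \cite{SS},
where $\gamma_n\gamma_{n+1}=w_n$. For $u$ in a compact subset of
$\C_0^\lambda$, the ratios $|\lambda_n-z_0|/|\lambda_n-u|$ have a common
bound $\kappa$, and so $|c_n(u)|\le\kappa^2|c_n(z_0)|$. Hence
(\ref{eq:F}) is majorized by the expansion of the convergent product
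$\prod_n(1+\kappa^2|c_n(z_0)|)$. It therefore converges absolutely and
locally uniformly, and $F_{\cJ}$ is analytic on $\C_0^\lambda$.

Let $F_n(u)$ be the part of (\ref{eq:F}) with $A\subset\{1,\dots,n-1\}$.
Only products of disjoint transpositions $(k,k+1)$ contribute to a
tridiagonal determinant, whence
\begin{equation}\label{eq:det}
\det(J_n-u)=F_n(u)\prod_{k=1}^n(\lambda_k-u).
\end{equation}

\begin{lemma}\label{lem:limit}
For every $z\notin\der(\lambda)$, the function $(z-u)^{r(z)}F_{\cJ}(u)$
extends analytically to $u=z$. Its value there is $\lim_{n\to\infty}G_n(z)$,
where
\[
G_n(u)=\det(J_n-u)\prod_{\substack{k=1\\ \lambda_k\ne z}}^n(\lambda_k-u)^{-1}.
\]
In particular, $F_{\cJ}$ is meromorphic on $\C\setminus\der(\lambda)$.
\end{lemma}

\begin{proof}
Choose a closed disk $D$ centered at $z$ with
$D\setminus\{z\}\subset\C_0^\lambda$. The functions $G_n$ are analytic on
$D$. By (\ref{eq:det}), $G_n(u)=(z-u)^{r(z)}F_n(u)$ on $D\setminus\{z\}$
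for all large $n$. So $G_n$ converges uniformly on the boundary of $D$
and, by the maximum principle, on all of $D$. The limit is the required
extension.
\end{proof}

\subsection{Jacobi matrices close to the identity}

Let $M$ be a symmetric Jacobi matrix with diagonal $\{d_n\}$ and nonzero
off-diagonal entries $\{b_n\}$. Its leading principal minors $\Delta_n$
satisfy
\begin{equation}\label{eq:rec}
\Delta_0=1,\quad\Delta_1=d_1,\quad
\Delta_{n+1}=d_{n+1}\Delta_n-b_n^2\Delta_{n-1}.
\end{equation}
A solution of $My=0$ in the space of all sequences is determined by
$y_1$. By (\ref{eq:rec}), the solution with $y_1=1$ is
\begin{equation}\label{eq:sol}
y_{n+1}=\frac{(-1)^n\Delta_n}{b_1b_2\cdots b_n}\,,\qquad n\ge0.
\end{equation}

\begin{lemma}\label{lem:M}
Suppose that $d_n=1$ for all large $n$, $\sum|b_n|^2<\infty$ and
$\Delta_n\to\Delta\in\C$. If $\Delta\ne0$ then $M$ has a bounded inverse
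on $\ell^2(\N)$. If $\Delta=0$ then $M$ has a nonzero null vector in
$\ell^2(\N)$.
\end{lemma}

\begin{proof}
Let $\Delta\ne0$. Since $b_n\to0$, (\ref{eq:sol}) gives $|y_n|\to\infty$,
and so $M$ is injective on $\ell^2(\N)$. The operator $M-I$ is
Hilbert--Schmidt, hence compact. By the Fredholm alternative, $M$ has a
bounded inverse.

Let $\Delta=0$, and choose $N$ so that $d_n=1$ and $|b_n|\le1/2$ for
$n\ge N$. If $2|\Delta_n|>|\Delta_{n-1}|$ for some $n\ge N$ then, by
(\ref{eq:rec}),
\[
|\Delta_{n+1}|>(1-2|b_n|^2)\,|\Delta_n|\ge|\Delta_n|/2 .
\]
The inequality thus passes from $n$ to $n+1$, and by induction
$|\Delta|\ge|\Delta_n|\prod_{k\ge n}(1-2|b_k|^2)>0$, a contradiction.
Hence $2|\Delta_n|\le|\Delta_{n-1}|$ for all $n\ge N$. For these $n$,
\[
|b_n|^2|\Delta_{n-1}|=|\Delta_n-\Delta_{n+1}|\ge|\Delta_n|/2 ,
\]
which by (\ref{eq:sol}) means that $|y_{n+1}|\le2|b_n||y_n|$. As
$b_n\to0$, we get $y\in\ell^2(\N)$.
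\end{proof}

\section{The Jacobi operator and its spectrum}

\subsection{The operator $J$}

The maximal operator $\Jmax$ acts by the matrix $\cJ$ on the domain
$\{x\in\ell^2(\N);\,\cJ x\in\ell^2(\N)\}$. It is closed, because each
component of $\cJ x$ depends continuously on $x$. The minimal operator
$\Jmin$ is the closure of its restriction to finitely supported sequences.

\begin{definition}\label{def:J}
The operator $J$ is the restriction of $\Jmax$ to
\[
\Dom J=\Bigl\{x\in\Dom\Jmax;\ \sum_{n=1}^\infty|\lambda_n||x_n|^2<\infty\Bigr\}.
\]
\end{definition}

As in \cite{SS}, an eigenvalue is called simple if its eigenspace is
one-dimensional. All eigenvalues of $J$ are simple, since an eigenvector
is determined by its first component.

\subsection{The spectrum and the extended zero set}

\begin{proposition}\label{prop:spec}
Let $z\notin\der(\lambda)$. If $z\in\fZ(\cJ)$ then $z$ is an eigenvalue of
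$J$. Otherwise $J-z$ has a bounded inverse defined on all of $\ell^2(\N)$.
\end{proposition}

\begin{proof}
Let $s_n$ be a square root of $\lambda_n-z$ if $\lambda_n\ne z$, let
$s_n=1$ if $\lambda_n=z$, and put $S=\diag(s_1,s_2,\dots)$. As maps on the
space of all sequences,
\[
\cJ-z=SMS ,
\]
where $M$ is the Jacobi matrix with $b_n=w_n/(s_ns_{n+1})$, and with
$d_n=1$ except for $r(z)$ indices at which $d_n=0$.

Since $z\notin\der(\lambda)$, we have $\inf|s_n|>0$. Hence $S^{-1}$ is
bounded, and the ratio $|s_n|^2/(1+|\lambda_n|)$ lies between two positive
constants. It follows that $|b_n|^2=O(|c_n(z_0)|)$, so that
$\sum|b_n|^2<\infty$. It also follows that $Sx\in\ell^2(\N)$ if and only if
$\sum(1+|\lambda_n|)|x_n|^2<\infty$. Consequently, for any sequence $x$
and any $f\in\ell^2(\N)$,
\begin{equation}\label{eq:equiv}
x\in\Dom J,\ \ (J-z)x=f
\quad\Longleftrightarrow\quad
Sx\in\ell^2(\N),\ \ M(Sx)=S^{-1}f .
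\end{equation}

The minors of $M$ are $\Delta_n=\det(J_n-z)/(s_1\cdots s_n)^2=G_n(z)$. By
Lemma~\ref{lem:limit} they converge, and the limit is zero exactly when
$z\in\fZ(\cJ)$. Now apply Lemma~\ref{lem:M} and (\ref{eq:equiv}). If
$z\in\fZ(\cJ)$, a null vector $y$ of $M$ yields the eigenvector $S^{-1}y$
of $J$. Otherwise $(J-z)^{-1}=S^{-1}M^{-1}S^{-1}$.
\end{proof}

\begin{proposition}\label{prop:unique}
The operator $J$ is closed and $\Jmin\subset J\subset\Jmax$. Moreover,
$\Jmin=\Jmax$ if and only if
\begin{equation}\label{eq:div}
\sum_{n=1}^\infty\,\prod_{k=1}^n
\left|\frac{\lambda_k-z_0}{w_k}\right|^2=\infty .
\end{equation}
\end{proposition}

\begin{proof}
Multiplying finitely many $w_n$ by a small positive number adds a bounded
operator to $\Jmin$, $J$ and $\Jmax$. This affects neither their domains,
nor the closedness of $J$, nor the validity of (\ref{eq:div}). We may
therefore assume that $\prod_n(1+|c_n(z_0)|)<2$. Then
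$|F_{\cJ}(z_0)-1|<1$ by (\ref{eq:F}), and $J-z_0$ has a bounded, everywhere
defined inverse by Proposition~\ref{prop:spec}. Hence $J$ is closed. Its
domain contains the finitely supported sequences, and so $\Jmin\subset J$.

By (\ref{eq:sol}) and (\ref{eq:det}), the solution of $\cJ x=z_0x$ with
$x_1=1$ is
\[
x_{n+1}=F_n(z_0)\prod_{k=1}^n\frac{z_0-\lambda_k}{w_k}\,,
\]
and $F_n(z_0)\to F_{\cJ}(z_0)\ne0$. Thus (\ref{eq:div}) holds if and only
if $\Jmax-z_0$ is injective. If it fails then $J\ne\Jmax$, and so
$\Jmin\ne\Jmax$.

Suppose that (\ref{eq:div}) holds. The operator $\Jmin-z_0\subset J-z_0$
is closed and bounded below, so its range is closed. If $g\in\ell^2(\N)$ is
orthogonal to this range, then testing on the standard basis gives
$(\cJ-z_0)\bar g=0$, whence $g=0$. Thus $\Jmin-z_0$ is surjective while
its extension $\Jmax-z_0$ is injective, and the two must coincide.
\end{proof}

\begin{theorem}\label{thm:main}
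Assume (\ref{eq:conv}), and let $J$ be as in Definition~\ref{def:J}.

\smallskip\noindent
(i) $J$ is closed, $\Jmin\subset J\subset\Jmax$, and
\[
\spec(J)\setminus\der(\lambda)=\spec_p(J)\setminus\der(\lambda)=\fZ(\cJ).
\]

\noindent
(ii) If $F_{\cJ}$ is not identically zero and $\C\setminus\der(\lambda)$
is connected, then this set consists of simple eigenvalues and has no
accumulation point in $\C\setminus\der(\lambda)$.

\smallskip\noindent
(iii) $\Jmin=J=\Jmax$ if and only if (\ref{eq:div}) holds.
\end{theorem}

\begin{proof}
Parts (i) and (iii) are Propositions~\ref{prop:spec} and
\ref{prop:unique}. In (ii), $F_{\cJ}$ is a nonzero meromorphic function on
the connected open set $\C\setminus\der(\lambda)$, by
Lemma~\ref{lem:limit}. Every point of this set therefore has a punctured
neighborhood which lies in $\C_0^\lambda$ and contains no zero of
$F_{\cJ}$, hence no point of $\fZ(\cJ)$. Simplicity was noted after
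Definition~\ref{def:J}.
\end{proof}

\begin{remark}
Theorem~14 of \cite{SS} assumes (\ref{eq:conv}) and $F_{\cJ}\not\equiv0$.
It asserts that $\Jmin=\Jmax$ and that this operator has the properties
(i) and (ii). If (\ref{eq:div}) holds, Theorem~\ref{thm:main} gives all of
these conclusions. If (\ref{eq:div}) fails, the first of them is false.
\end{remark}

\begin{corollary}\label{cor:real}
If $\cJ$ is real and satisfies (\ref{eq:conv}), then $J$ is self-adjoint
and $\fZ(\cJ)$ has no accumulation point in $\C\setminus\der(\lambda)$.
\end{corollary}

\begin{proof}
Let $x\in\Dom J$. In the notation of the proof of
Proposition~\ref{prop:spec}, $w_n=b_ns_ns_{n+1}$ with $\{b_n\}$ bounded
and $Sx\in\ell^2(\N)$. So
\[
\langle x,Jx\rangle=\sum_{n=1}^\infty\lambda_n|x_n|^2
+2\operatorname{Re}\sum_{n=1}^\infty w_n\bar x_nx_{n+1},
\]
both series being absolutely convergent. This number is real, and hence
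$J$ is symmetric and has only real eigenvalues. By
Theorem~\ref{thm:main}(i), $\spec(J)\subset\R$, so $J$ is self-adjoint and
$F_{\cJ}$ has no nonreal zeros. If $\der(\lambda)\ne\R$ then
Theorem~\ref{thm:main}(ii) applies, and otherwise $\fZ(\cJ)$ is empty.
\end{proof}

There is also a sufficient condition for (\ref{eq:div}) which involves the
diagonal alone. It rests on the identity
\begin{equation}\label{eq:prod}
\prod_{k=1}^n\left|\frac{\lambda_k-z_0}{w_k}\right|^2
=\frac{|\lambda_1-z_0|}{|\lambda_{n+1}-z_0|}\,
\prod_{k=1}^n\frac{1}{|c_k(z_0)|}\,.
\end{equation}

\begin{corollary}\label{cor:diag}
If (\ref{eq:conv}) holds and
$\sum_{n}|\lambda_{n+1}-z_0|^{-1/n}=\infty$, then $\Jmin=\Jmax$.
\end{corollary}

\begin{proof}
If (\ref{eq:div}) fails, then (\ref{eq:prod}) tends to zero. So
$|\lambda_{n+1}-z_0|^{-1}\le\prod_{k=1}^n|c_k(z_0)|$ for large $n$.
Carleman's inequality \cite[Theorem~334]{HLP} states that
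$\sum_n(t_1\cdots t_n)^{1/n}\le e\sum_nt_n$ for $t_n\ge0$. With
$t_n=|c_n(z_0)|$ it gives $\sum_n|\lambda_{n+1}-z_0|^{-1/n}<\infty$.
\end{proof}

The corollary applies whenever $|\lambda_n|\le(Cn)^n$ for some $C$ and all
$n$. This covers every example in \cite[Section~4]{SS}.

\section{Examples}

We first verify the counterexample announced in the introduction. The
verification does not use Theorem~\ref{thm:main}.

\begin{example}\label{ex:counter}
Let $\lambda_n=(n!)^2$ and $w_n=2(n!)^2$. Then $\der(\lambda)=\emptyset$
and $c_n(0)=4/(n+1)^2$, so (\ref{eq:conv}) holds with $z_0=0$. For $u\le0$
one has $0<c_n(u)\le c_n(0)$, and $c_n(u)\to0$ as $u\to-\infty$. By
dominated convergence, $F_{\cJ}(u)\to1$ as $u\to-\infty$. Hence all
hypotheses of \cite[Theorem~14]{SS} are satisfied, and $\fZ(\cJ)\ne\C$.

Fix any $z\in\C$. The solution of $\cJ x=zx$ with $x_1=1$ obeys
\[
x_{n+1}=\left(\frac{z}{2(n!)^2}-\frac12\right)x_n-\frac{1}{n^2}\,x_{n-1},
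\qquad n\ge2 .
\]
Thus $|x_{n+1}|\le\frac23\max\{|x_n|,|x_{n-1}|\}$ for large $n$, and $x$
decays geometrically. It follows that $\spec_p(\Jmax)=\C$. The symmetric
operator $\Jmin$ has no nonreal eigenvalues, and so $\Jmin\ne\Jmax$.
Moreover, $\bar x$ is orthogonal to $\Ran(\Jmin-z)$, whence
$\spec(\Jmin)=\C$ as well. Neither $\Jmin$ nor $\Jmax$ has spectrum
$\fZ(\cJ)$.
\end{example}

\begin{remark}
The gap in \cite{SS} lies in the proof of Proposition~12. A bounded matrix
$R(z)$ is constructed there with $(\cJ-z)R(z)=R(z)(\cJ-z)=I$ as formal
matrix products. This makes $R(z)$ a right inverse of $\Jmax-z$. To obtain
a left inverse one needs $R(z)((\cJ-z)x)=(R(z)(\cJ-z))x$ for all
$x\in\Dom\Jmax$, and this rearrangement of an infinite sum fails for the
eigenvectors above. Example~\ref{ex:counter} also contradicts
Proposition~12 and Corollaries~13 and~16 of \cite{SS}, and the uniqueness
claim repeated in \cite[Theorem~1(i)]{SS2}.
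\end{remark}

\begin{example}
Corollary~\ref{cor:diag} is sharp for regularly growing diagonals. Let
$\lambda$ and $z_0\in\C_0^\lambda$ be such that
$t_n=|\lambda_{n+1}-z_0|^{-1/n}$ is nonincreasing and summable, and choose
$w_n$ so that $c_n(z_0)=2t_n$. Then (\ref{eq:conv}) holds and
\[
\prod_{k=1}^n|c_k(z_0)|\ge(2t_n)^n=\frac{2^n}{|\lambda_{n+1}-z_0|}\,.
\]
By (\ref{eq:prod}), the $n$th term in (\ref{eq:div}) is at most
$2^{-n}|\lambda_1-z_0|$. Hence $\Jmin\ne\Jmax$.
\end{example}

\end{document}
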